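\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\GL{\mathop{\rm GL}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Lam{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The isospectral locus of flat tori]{The codimension of the isospectral locus of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolpert showed in 1978 that the flat $n$-tori which are not determined by their spectra have positive codimension in moduli space. We prove that the codimension is exactly $6$ for $n=4$ and $3n-7$ for $n\geq5$. For each $n\geq5$ it is attained by a single, explicit family of isospectral pairs.
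\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
The purpose of this paper is to determine how rarely the spectrum of a flat torus fails to determine the torus. We work with the underlying lattices in Euclidean space. The \emph{norm} of a vector is its squared length, and two lattices are \emph{isospectral} if they have equally many vectors of each norm. A \emph{mate} of a lattice is a lattice which is isospectral to it but not isometric to it.

Milnor \cite{Milnor} pointed out a pair of mates in dimension~$16$. The dimension was lowered by Kneser \cite{Kneser} and Kitaoka \cite{Kitaoka}, and finally to~$4$ by Schiemann \cite{Schiemann4}, who also proved that there are no mates in dimension~$3$ \cite{Schiemann3}. In every dimension they are exceptional. Wolpert \cite{Wolpert} showed that the lattices with mates lie in a proper subvariety of the $\binom{n+1}{2}$-dimensional moduli space of $n$-dimensional lattices.

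This leaves the question of how large the exceptional locus is. Conway and Sloane \cite{CS} found a four-parameter family of mates in dimension~$4$. Adding an arbitrary orthogonal summand to their lattices shows that the codimension is at most $4n-10$, and Wolpert's theorem says that it is at least~$1$. As far as we know, its value has not been found for any $n\geq4$. See \cite{NRR} for a survey of the subject.

We find it for all~$n$. Define the \emph{norm rank} of a lattice as the dimension of the $\Q$-vector space spanned by the norms of its vectors. It can be read off from the spectrum, and equals $\binom{n+1}{2}$ for almost all lattices. Put
\[
d(4)=4\qquad\hbox{and}\qquad d(n)=\binom{n-2}{2}+4\quad\hbox{for $n\geq5$.}
\]

\begin{theorem}[The sharp bound]
\label{thm-bound}
Let $n\geq4$. No $n$-dimensional lattice of norm rank greater than $d(n)$ has a mate, and some of norm rank $d(n)$ do. The Gram matrices of the lattices with mates form a set of Hausdorff dimension $d(n)$, hence of codimension $6$ if $n=4$ and $3n-7$ if $n\geq5$.
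\end{theorem}

So no family in dimension~$4$ has more parameters than that of Conway and Sloane. (We do not decide whether there are others with equally many.) In higher dimensions we can say exactly where the bound is attained. The following overview describes these lattices and the two main steps of the proof.

\smallskip
\emph{The extremal family:}
For $n\geq5$, write a vector of $\Z^n$ as $(x;y;t)$, with $x=(x_1,\dots,x_{n-3})$ and $y=(y_1,y_2)$. Define subgroups $L^+$ and $L^-$ by the conditions
\begin{equation}
\label{EqLattices}
\begin{aligned}
x_2&\equiv y_2&&\pmod 2,\\
t&\equiv x_1+x_2-y_2&&\pmod 4,\\
y_1&\equiv\pm x_1&&\pmod 4.
\end{aligned}
\end{equation}
Make them into lattices by using the norm
\begin{equation}
\label{EqForm}
f(x)+g(y)+ct^2,
\end{equation}
where $f$ and $g$ are any positive definite real quadratic forms and $c>0$. There are $d(n)$ coefficients in \eqref{EqForm}. For example, there are seven when $n=5$.

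\begin{theorem}[The extremal pairs]
\label{thm-extremal}
Let $n\geq5$. The lattices $L^+$ and $L^-$ are always isospectral. If the coefficients in \eqref{EqForm} are linearly independent over~$\Q$, then they are mates of norm rank $d(n)$. Up to isometry, every pair of $n$-dimensional mates of norm rank $d(n)$ arises in this way, and neither member has any other mate.
\end{theorem}

\emph{Maximal families:}
Every isospectral pair lies in a linear space of isospectral pairs of Gram matrices, as in Wolpert's work. By Poisson summation, inverting Gram matrices preserves isospectrality. Alternately inverting and taking linear spans, we find that a maximal linear space of this kind is a Jordan algebra (Theorem~\ref{thm-Jordan}). The link between inversion and Jordan algebras is due to Jensen \cite{Jensen}, who met it in statistics; see also Bik, Eisenmann and Sturmfels \cite{BES}.

\smallskip
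\emph{Gluing:}
A Jordan algebra of symmetric matrices whose codimension is at most $3n-7$ has at most three diagonal blocks. We study how two isospectral lattices can be glued together along these blocks. In every case but one, they turn out to be isometric. In the remaining case the blocks have sizes $n-3$, $2$ and~$1$, and a short calculation at the prime~$2$ forces the congruences \eqref{EqLattices}.

\medskip
Section~\ref{sec-setting} gives some context, and section~\ref{sec-preliminaries} fixes our language. In section~\ref{sec-extremal} we verify the properties of $L^\pm$. Section~\ref{sec-maximal} treats maximal families. Section~\ref{sec-gluing} treats gluing, and ends with the proofs of the two theorems above. One piece of linear algebra, Theorem~\ref{thm-large}, is left for the last section.

\section{The wider setting}
\label{sec-setting}

\noindent
Here we explain what our results say about spectral geometry. The proofs do not depend on this section.

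The eigenvalues of the Laplacian on the torus $\R^n/L$ are $4\pi^2$ times the norms of the vectors in the dual lattice~$L^*$. The lengths of its closed geodesics are the lengths of the nonzero vectors in~$L$. Each of these lists determines the other, so two tori have the same eigenvalues just when their lattices are isospectral.

Theorem~\ref{thm-bound} can be applied to either $L$ or $L^*$. It shows that a flat $n$-torus is determined among flat tori by its spectrum as soon as it has $d(n)+1$ eigenvalues which are linearly independent over~$\Q$. The first few cases are as follows.
\[
\begin{array}{l|cccccc}
n&4&5&6&7&8&9\\
\hline
\hbox{dimension of moduli space}&10&15&21&28&36&45\\
d(n)&4&7&10&14&19&25
\end{array}
\]
In particular, five rationally independent eigenvalues are enough in dimension~$4$, and four are not.

The classical examples lie at the other extreme. They are integral lattices, so have norm rank~$1$, and one can check that they are isospectral by using modular forms. Such a lattice can have more than one mate, as in the $6$-dimensional triple of M{\aa}rdby, Rowlett and Rydell \cite{MRR}. Theorem~\ref{thm-extremal} shows that this cannot happen at the largest possible norm rank when $n\geq5$.

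Wolpert also proved that a generic closed hyperbolic surface is determined by its spectrum \cite{WolpertSurfaces}, and one can ask for the codimension of the exceptional locus there too. Our method does not apply to that problem, since it relies on the fact that norms are linear functions of the Gram matrix.

\section{Preliminaries}
\label{sec-preliminaries}

\noindent
For a real symmetric $n\times n$ matrix $A$ we write $A[x]=x^{T}Ax$. A \emph{pair} means an ordered pair $w=(A,A')$ of such matrices. It is \emph{rational} if both are rational, and \emph{positive} if both are positive definite. Pairs are multiplied and inverted componentwise. We regard a positive pair as the Gram matrices of two lattices.

We will use the following standard consequence of Poisson summation \cite[\S2]{NRR}. If $A$ and $A'$ are isospectral, then $\det A=\det A'$, and $A^{-1}$ and $A'^{-1}$ are isospectral.

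A \emph{family} is a real vector space $W$ of pairs which is spanned by rational pairs, contains a positive pair, and admits a bijection $\phi:\Z^n\to\Z^n$ such that
\begin{equation}
\label{EqFamily}
A[x]=A'[\phi(x)]\qquad\hbox{for all $(A,A')\in W$ and all $x\in\Z^n$.}
\end{equation}
The positive pairs form a nonempty open subset of~$W$, and all of them are isospectral. By \eqref{EqFamily}, either component of a member of $W$ determines the other. The identity $\det A=\det A'$ holds on the positive pairs, hence on all of~$W$.

We call $W$ \emph{trivial} if $\phi$ can be chosen in $\GL_n(\Z)$. In that case every positive pair in $W$ represents isometric lattices. A family is \emph{maximal} if it lies in no larger family. Every family lies in a maximal one, and a family containing a nontrivial family is nontrivial. Finally, a member of $W$ is \emph{generic} if its coordinates with respect to a basis of rational pairs are linearly independent over~$\Q$.

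The passage from real forms to families of rational forms in the next lemma goes back to Wolpert \cite{Wolpert}.

\begin{lemma}[Generic pairs]
\label{lem-generic}
\leavevmode
\begin{enumerate}
\item
\label{item-spread}
An isospectral positive pair $(A,A')$ of norm rank $\rho$ is a generic member of a $\rho$-dimensional family. This family may be chosen so that its space of first components depends only on~$A$.
\item
\label{item-trivial}
If a generic positive member of a family represents isometric lattices, then the family is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item-spread} Let $u_1,\dots,u_\rho$ be a basis for the $\Q$-span of the norms. This is also the span of the entries of either matrix. So $A=\sum u_iA_i$ and $A'=\sum u_iA_i'$ with $A_i,A_i'$ rational. The $A_i$ are independent, because a rational relation $\sum q_iA_i=0$ gives a functional $u_i\mapsto q_i$ which kills all the entries of~$A$. Choose a bijection $\phi$ with $A[x]=A'[\phi(x)]$ for all $x\in\Z^n$. Comparing coefficients of $u_i$ gives $A_i[x]=A_i'[\phi(x)]$. So the pairs $(A_i,A_i')$ span a family as required.

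\eqref{item-trivial} Let $\gamma\in\GL_n(\Z)$ be the isometry. The members of the family with $A=\gamma^TA'\gamma$ form a subspace defined over~$\Q$. It contains a generic member, so it is the whole family.
\end{proof}

We quote two results about small dimensions. The first has a computer-assisted proof, and will be used only in Lemma~\ref{lem-plane}. The second supplies the examples for the case $n=4$ of Theorem~\ref{thm-bound}.

\begin{theorem}[Schiemann \cite{Schiemann3}]
\label{thm-Schiemann}
Any two isospectral lattices in $3$-dimensional Euclidean space are isometric.
\end{theorem}

\begin{theorem}[Conway--Sloane \cite{CS}, Cervi\~no--Hein \cite{CH}]
\label{thm-CS}
There are two subgroups of finite index in $\Z^4$ which are isospectral for every positive definite diagonal form, and are not isometric when its four coefficients are distinct.
\end{theorem}

\section{The extremal family}
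\label{sec-extremal}

\noindent
This section proves the first two assertions of Theorem~\ref{thm-extremal}. Like Conway and Sloane \cite{CS}, we cut one lattice into congruence classes and move each class into the other lattice by changing some signs.

Given a decomposition $V=V_1\oplus\cdots\oplus V_k$ of a real vector space, a \emph{sign change} is a linear map which acts on each $V_i$ by $+1$ or~$-1$. Two lattices in $V$ are \emph{matched} if every orbit of the group of sign changes contains equally many points of each. Matched lattices are isospectral for every positive definite form which makes the $V_i$ orthogonal. For $L^\pm$ we use the decomposition of $\R^n$ into $x$-space, $y$-space and $t$-space.

\begin{lemma}
\label{lem-example}
The lattices $L^+$ and $L^-$ are matched, but no sign change carries one to the other. They are not isometric if the coefficients in \eqref{EqForm} are linearly independent over~$\Q$.
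\end{lemma}

\begin{proof}
Define an involution of $\Z^n$ by
\[
\phi(x;y;t)=
\begin{cases}
(x;y;t)&\hbox{if $x_1$ is even,}\\
(x;-y;(-1)^{y_2}t)&\hbox{if $x_1$ is odd.}
\end{cases}
\]
We claim that it exchanges $L^+$ and $L^-$. When $x_1$ is even, the sign in \eqref{EqLattices} makes no difference. So suppose $(x;y;t)\in L^\pm$ has $x_1$ odd. Then $t$ is odd, so $(-1)^{y_2}t\equiv t+2y_2\equiv x_1+x_2+y_2$ mod~$4$. Therefore $\phi$ preserves the first two conditions in \eqref{EqLattices} and reverses the sign in the third. This proves that the lattices are matched.

Taking $x_j=0$ for $j>2$, consider the vectors
\begin{equation}
\label{EqTwoVectors}
e=(0,1;0,1;0)\in L^+\cap L^-
\quad\hbox{and}\quad
v^\pm=(1,0;\pm1,0;1)\in L^\pm.
\end{equation}
Suppose a sign change carries $L^+$ to $L^-$. After composing with $-1$ if necessary, it fixes~$x$. To send $v^+$ into $L^-$ it must negate~$y$. But then it sends $e$ to $(0,1;0,-1;0)$, which is not in~$L^-$.

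Finally, an isometry $L^+\to L^-$ is given by a rational matrix. If the coefficients in \eqref{EqForm} are independent, then it preserves each of the monomials $x_ix_j$, $y_iy_j$ and~$t^2$. So it is a sign change, which we have just excluded.
\end{proof}

\begin{example}
The family also contains integral mates. Take $n=5$, $c=1$, and both $f$ and $g$ with Gram matrix
$\bigl(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\bigr)$.
This binary form takes the value $3$ at $\pm(1,0)$ and $\pm(0,1)$, the value $4$ at $\pm(1,-1)$, and values${}\geq8$ at all other nonzero vectors. Every vector of $L^\pm$ has $x\equiv y$ mod~$2$. It follows from \eqref{EqLattices} that, up to sign, $e$ is the only vector of norm~$6$ in $L^\pm$, and $v^\pm$ is the only one of norm~$7$. Since $e\cdot v^+=2$ and $e\cdot v^-=0$, the two lattices are not isometric.
\end{example}

\begin{remark}
The off-diagonal terms are essential. If $g$ is diagonal, then negating $y_1$ is an isometry $L^+\to L^-$. So these mates cannot be seen by considering only diagonal forms in the coordinates $(x;y;t)$.
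\end{remark}

\section{Maximal families}
\label{sec-maximal}

\noindent
We now turn to arbitrary families. The main point of this section is that a maximal family is closed under a quadratic operation, as well as under linear ones. For a family $W$, let $W^\dagger$ be the span of the inverses of its positive members.

\begin{lemma}[Duality]
\label{lem-duality}
$W^\dagger$ is a family. It contains $w^{-1}uw^{-1}$ for all $u,w\in W$ with $w$ positive.
\end{lemma}

\begin{proof}
The rational positive members of $W$ are dense among the positive ones, so their inverses span $W^\dagger$. These inverses are rational and positive.

Take coordinates on $W$ with respect to a rational basis. For each $x\in\Z^n$, both $A^{-1}[x]$ and $A'^{-1}[x]$ are rational functions of the coordinates of $(A,A')$, with rational coefficients. Choose a positive member $(B,B')$ whose coordinates are algebraically independent over~$\Q$. By Poisson summation there is a bijection $\psi:\Z^n\to\Z^n$ with $B^{-1}[x]=B'^{-1}[\psi(x)]$ for all~$x$. By algebraic independence, each of these equations is an identity between rational functions. So it holds at every positive member of~$W$, and $\psi$ satisfies \eqref{EqFamily} for~$W^\dagger$.

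For the last assertion, differentiate $(w-\tau u)^{-1}\in W^\dagger$ at $\tau=0$.
\end{proof}

By a \emph{Jordan algebra} on a Euclidean space we mean a real vector space of self-adjoint operators which contains~$1$ and is closed under squaring. The next proof follows that of \cite[Thm.~1.1]{BES}.

\begin{theorem}[Maximal families are Jordan algebras]
\label{thm-Jordan}
Let $W$ be a maximal family and $(E,E')$ a rational positive member. For $(A,A')\in W$ put $a=E^{-1}A$ and $a'=E'^{-1}A'$. Then the operators $a$ form a Jordan algebra $J$ on $(\R^n,E)$, and the operators $a'$ form a Jordan algebra $J'$ on $(\R^n,E')$. Both are spanned by rational matrices. The map $a\mapsto a'$ is a linear bijection which preserves $1$, squares and characteristic polynomials.
\end{theorem}

\begin{proof}
The family $W^{\dagger\dagger}$ contains every positive member of~$W$. So it contains $W$, and equals $W$ by maximality. Write $e=(E,E')$, and let $w\in W$ be positive. Applying Lemma~\ref{lem-duality} to the members $e^{-1}$ and $w^{-1}$ of $W^\dagger$ gives $we^{-1}w\in W$. This is a polynomial condition on~$w$, so it holds for all $w\in W$. The operators associated to $we^{-1}w$ are $a^2$ and~$a'^2$. Therefore $J$ and $J'$ are closed under squaring, and $(a^2)'=a'^2$. The characteristic polynomials agree because $\det(\tau E-A)=\det(\tau E'-A')$ for all~$\tau$. The other claims are immediate.
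\end{proof}

There are few Jordan algebras of large dimension, and this leads to the following description. When we speak of a form on a summand of a vector space, we extend it by zero on the other summands.

\begin{theorem}[Large families]
\label{thm-large}
Suppose $n\geq4$, and that $W$ is a maximal family of dimension at least $\binom{n-2}{2}+4$. Then one can identify the two copies of $\Z^n$ with lattices $\Lam,\Lam'$ in a single real vector space~$V$, so that the two components of each member of $W$ become the same form on~$V$. Furthermore, one of the following holds.
\begin{enumerate}
\item
\label{item-two}
$V=V_1\oplus V_2$, where $V_2$ may be~$0$. The forms that occur are all sums of a form on $V_1$ and a form on~$V_2$.
\item
\label{item-plane}
$V=V_1\oplus V_2$, where $V_2$ is a plane meeting each of $\Lam,\Lam'$ in a lattice of rank~$2$. The summands are orthogonal for all the forms that occur, and every form on $V_1$ occurs.
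\item
\label{item-three}
$n\geq5$ and $V=V_1\oplus V_2\oplus V_3$, with summands of dimensions $n-3$, $2$ and~$1$. The hyperplane $V_1\oplus V_2$ meets each of $\Lam,\Lam'$ in a lattice of rank $n-1$. The forms that occur are all sums of forms on the three summands.
\end{enumerate}
The space $V$, the lattice $\Lam$ and the summands may be chosen to depend only on the first components of the members of~$W$.
\end{theorem}

The proof is a dimension count that has nothing to do with the gluing arguments which come next, so we give it separately in section~\ref{sec-algebras}.

\section{Gluing}
\label{sec-gluing}

\noindent
In this section we take the three cases of Theorem~\ref{thm-large} in turn, and then deduce the main theorems. We will use the fact that a group is never the union of two proper subgroups.

\begin{lemma}[Two blocks]
\label{lem-two}
If lattices $\Lam,\Lam'$ in $V_1\oplus V_2$ are matched, then a sign change carries one to the other.
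\end{lemma}

\begin{proof}
Let $s$ negate $V_2$ and fix~$V_1$. Every vector of $\Lam$ lies in $\Lam'$ or $s\Lam'$, so all of $\Lam$ lies in one of them. That lattice has the same number of points as $\Lam$ in each orbit, so it equals~$\Lam$.
\end{proof}

In the second case we need to pass from elementwise conjugacy of homomorphisms to conjugacy. The next lemma is a simple instance of a kind of statement studied for compact groups by Larsen \cite{Larsen}.

\begin{lemma}
\label{lem-conjugacy}
Let $M$ be a lattice in the Euclidean plane, $\Gamma$ its group of linear isometries, and $N$ an abelian group. Suppose homomorphisms $\alpha,\alpha':N\to\R^2/M$ satisfy $\alpha'(u)\in\Gamma\alpha(u)$ for every $u\in N$. Then $\alpha'=\gamma\alpha$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma=\{\pm1\}$, then $N$ is the union of the kernels of $\alpha'-\alpha$ and $\alpha'+\alpha$, and we are done.

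Otherwise, consider the transposes $\beta,\beta':M^*\to\Hom(N,\R/\Z)$. It is enough to show that they differ by an element of~$\Gamma$. For any $\Gamma$-orbit $S\subseteq M^*$, the function $\sum_{\xi\in S}e^{2\pi i\,\xi\cdot y}$ on $\R^2/M$ is $\Gamma$-invariant. So its pullbacks by $\alpha$ and $\alpha'$ agree. By linear independence of characters,
\begin{equation}
\label{EqMultisets}
\beta(S)=\beta'(S)\quad\hbox{as multisets.}
\end{equation}
A plane lattice with $\Gamma\neq\{\pm1\}$ is rectangular, square, rhombic or hexagonal. So $M^*$ has a basis $\xi,\eta$ of one of the following kinds.

In the rectangular case, $\Gamma$ consists of the maps $\xi\mapsto\pm\xi$, $\eta\mapsto\pm\eta$. In the square case it consists of all signed permutations of $\xi$ and~$\eta$. In both cases the result follows by applying \eqref{EqMultisets} to the orbits of the basis vectors.

In the rhombic case, $\Gamma$ is generated by $-1$ and the exchange of $\xi$ and~$\eta$. By \eqref{EqMultisets} for $\{\pm\xi,\pm\eta\}$, we may apply an element of $\Gamma$ to arrange that $\beta'\xi=\beta\xi$ and $\beta'\eta=\pm\beta\eta$. Suppose the sign is negative. Then \eqref{EqMultisets} for $\{\pm(\xi+\eta)\}$ gives $\beta\xi-\beta\eta=\pm(\beta\xi+\beta\eta)$. So $2\beta\eta=0$ or $2\beta\xi=0$, and accordingly $\beta'=\beta$ or $\beta'=-\beta$.

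In the hexagonal case, $\Gamma$ is generated by $-1$ and the permutations of $\xi$, $\eta$ and $-\xi-\eta$. By \eqref{EqMultisets}, after a permutation $\beta'$ agrees with $\beta$ up to sign on each of these three vectors. Two of the signs are equal, and any two of the vectors form a basis. So $\beta'=\pm\beta$.
\end{proof}

\begin{lemma}[A block and a plane]
\label{lem-plane}
Suppose a Euclidean space is the orthogonal sum of a subspace $V_1$ and a plane~$V_2$. Let $\Lam,\Lam'$ be lattices in it which meet $V_2$ in lattices $M,M'$ of rank~$2$. If some norm-preserving bijection $\Lam\to\Lam'$ preserves the $V_1$-component of each vector up to sign, then $\Lam$ and $\Lam'$ are isometric.
\end{lemma}

\begin{proof}
The two lattices have the same projection $N$ to~$V_1$. For $u\in N$ let $C_u=\{y\in V_2\mid u+y\in\Lam\}$, which is a coset of~$M$. Define $C'_u$ similarly. The bijection respects the set of vectors lying over $\pm u$, and $C_{-u}=-C_u$. Therefore $C_u$ and $C_u'$ have equally many vectors of each norm.

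We claim that for each $u$, some isometry of $V_2$ carries $M$ to $M'$ and $C_u$ to~$C_u'$. Choose bases of $M$ and $M'$, and a number $h$ greater than the lengths of all four basis vectors. In the orthogonal sum $V_2\oplus\R$ consider the lattice
\[
K=\{(y,kh)\mid k\in\Z,\ y\in C_{ku}\},
\]
and define $K'$ similarly. These are isospectral, layer by layer. So Theorem~\ref{thm-Schiemann} gives an isometry $K\to K'$. It preserves $V_2$, since in both lattices this is the span of the vectors of length less than~$h$. After composing with $-1$ if necessary, it fixes the last coordinate. Its restriction to $V_2$ then has the claimed properties.

In particular we may suppose $M'=M$. Now $u\mapsto C_u$ and $u\mapsto C_u'$ are homomorphisms $N\to V_2/M$ which satisfy the hypothesis of Lemma~\ref{lem-conjugacy}. So a single isometry of $V_2$ carries $C_u$ to $C_u'$ for all~$u$. Extended by the identity on $V_1$, it carries $\Lam$ to~$\Lam'$.
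\end{proof}

The third case is the one which produces mates.

\begin{lemma}[Three blocks]
\label{lem-three}
Let $n\geq5$, and let $V_1,V_2,V_3$ have dimensions $n-3$, $2$,~$1$. Suppose $\Lam,\Lam'$ are matched lattices in their direct sum, each meeting $U=V_1\oplus V_2$ in a lattice of rank $n-1$. Suppose also that no sign change carries $\Lam$ to~$\Lam'$. Then $\Lam$ determines $\Lam'$ up to a sign change. Furthermore, after applying a sign change to each lattice, there are coordinates $x,y,t$ on $V_1,V_2,V_3$ in which $\Lam=L^+$ and $\Lam'=L^-$.
\end{lemma}

\begin{proof}
The lattices $\Lam\cap U$ and $\Lam'\cap U$ are matched. By Lemma~\ref{lem-two} we may suppose they are the same lattice~$M$. The projections of $\Lam$ and $\Lam'$ to $V_3$ are discrete and equal; let $z$ be a generator. Then
\[
\Lam=M+\Z(v+z)\quad\hbox{and}\quad\Lam'=M+\Z(v'+z)
\]
for some $v,v'\in U$. Put $X=(v+M)\cup(-v+M)$, and define $X'$ similarly. Replacing $v$ by any other element of $X$ alters $\Lam$ at most by negating~$V_3$, and likewise for $v'$ and~$\Lam'$. So our hypothesis shows that $X$ and $X'$ are disjoint.

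Let $s$ be the sign change which negates only~$V_2$. Writing $\mathbf{1}$ for indicator functions, consider the even function
\[
F=\mathbf{1}_{v+M}+\mathbf{1}_{-v+M}-\mathbf{1}_{v'+M}-\mathbf{1}_{-v'+M}
\]
on~$U$. It is positive on $X$, negative on $X'$ and zero elsewhere. Since the lattices are matched, the sum of $\mathbf{1}_\Lam-\mathbf{1}_{\Lam'}$ over the images of $u+z$ under the eight sign changes vanishes for every $u\in U$. This sum is $2F(u)+2F(su)$. Therefore
\[
X'=sX.
\]
So we may take $v'=sv$, which proves that $\Lam$ determines $\Lam'$ up to a sign change. It also shows that $sM\neq M$, for otherwise $\Lam'=s\Lam$.

The set $X=sX'$ is invariant under translation by both $M$ and $sM$, hence by $P=M+sM$. But it consists of at most two cosets of~$M$. So $M$ has index~$2$ in~$P$, the set $X$ is the single coset $v+P$, and $p=2v$ lies in $P$ but not in~$M$. The same applies to $X'$ and $sp=2v'$. Let $\lambda:P\to\Z/2$ be the homomorphism with kernel~$M$. We have
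\begin{equation}
\label{EqConditions}
\lambda(p)=\lambda(sp)=1,\qquad
\lambda\circ s\neq\lambda,\qquad
sp\not\equiv p\pmod{2P},
\end{equation}
the last because $X'\neq X$.

It remains to put these data into a normal form. A lattice with an involution is a direct sum of rank~$1$ lattices on which the involution acts by $\pm1$, and rank~$2$ lattices in which it exchanges two basis vectors \cite{Reiner}. For $P$ and~$s$, the number of rank~$2$ summands is the rank of $1+s$ on $P/2P$. This is at least two. Indeed, by \eqref{EqConditions} the image contains the nonzero element $p+sp$, on which $\lambda$ vanishes, and also an element on which $\lambda$ does not vanish. Since $\dim V_2=2$, it follows that $P$ has a basis
\[
e_1,\ se_1,\ e_2,\ se_2,\ b_3,\dots,b_{n-3}
\qquad\hbox{with $b_j\in V_1$.}
\]

Write $p=\mu e_1+\nu e_2+b$, with $\mu,\nu\in\Z[s]$ and $b$ in the span of the~$b_j$. Since $sp\not\equiv p$, one of $\mu,\nu$ is congruent to $1$ or $s$ mod~$2$. After relabeling, $\mu\equiv1$. Replacing $e_1$ by $e_1+\nu e_2+b$ gives a basis of the same kind, with $p\equiv e_1$ mod~$2P$. Then $e_1/2\in X$, so we may take $v=e_1/2$ and $v'=se_1/2$. Now \eqref{EqConditions} gives $\lambda(e_1)=\lambda(se_1)=1$ and $\lambda(e_2)\neq\lambda(se_2)$. Exchanging $e_2$ and $se_2$ if necessary, we have $\lambda(e_2)=0$ and $\lambda(se_2)=1$. Adding $e_2+se_2$ to some of the $b_j$, we have $\lambda(b_j)=0$ for all~$j$.

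Choose coordinates on the three summands so that $e_1/2$ has $x_1=y_1=1$, the vector $e_2$ has $x_2=y_2=1$, each $b_j$ has $x_j=1$, and $z$ has $t=1$, with all their other coordinates zero. Then $P$ consists of the integer vectors in $U$ with $x_1$ even, $y_1\equiv x_1$ mod~$4$ and $x_2\equiv y_2$ mod~$2$. On it we have $\lambda=(x_1+x_2-y_2)/2$ mod~$2$. Comparing with \eqref{EqLattices} shows that $M=L^\pm\cap U$. Finally, $v+z$ and $v'+z$ are the vectors $v^+$ and $v^-$ of \eqref{EqTwoVectors}. So $\Lam=L^+$ and $\Lam'=L^-$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-bound} and \ref{thm-extremal}]
Suppose $A$ and $A'$ are the Gram matrices of mates of dimension $n\geq4$ and norm rank $\rho\geq\binom{n-2}{2}+4$. By Lemma~\ref{lem-generic}\eqref{item-spread}, the pair $(A,A')$ lies in a family $W_0$ of dimension~$\rho$. Let $W$ be a maximal family containing~$W_0$. It is nontrivial, and Theorem~\ref{thm-large} applies to it. The bijection $\phi$ in \eqref{EqFamily} becomes a bijection $\Lam\to\Lam'$ preserving all the forms that occur. If all forms on $V_i$ occur, then $\phi$ preserves the $V_i$-component of each vector up to sign.

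In case \eqref{item-two} the lattices are therefore matched, and Lemma~\ref{lem-two} shows that $W$ is trivial. In case \eqref{item-plane}, give $V$ the inner product coming from a generic positive member of~$W$. Lemma~\ref{lem-plane} shows that this member represents isometric lattices, so $W$ is trivial by Lemma~\ref{lem-generic}\eqref{item-trivial}.

So we are in case \eqref{item-three}. It follows that $n\geq5$ and $\rho=\dim W=d(n)$, so $W=W_0$. This proves the upper bound in Theorem~\ref{thm-bound}, including the case $n=4$. Lemma~\ref{lem-three} identifies the two lattices with $L^+$ and~$L^-$, equipped with a form \eqref{EqForm}. Its $d(n)$ coefficients are independent over $\Q$ because $\rho=d(n)$. The first components of the members of $W=W_0$ depend only on~$A$, hence so do $V$, $\Lam$ and the~$V_i$. Lemma~\ref{lem-three} therefore also shows that $A$ has only one mate up to isometry. By symmetry the same holds for~$A'$. Together with Lemma~\ref{lem-example}, this proves Theorem~\ref{thm-extremal}.

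Mates of norm rank $d(n)$ are obtained by choosing $\Q$-linearly independent coefficients in Theorem~\ref{thm-CS} if $n=4$, or in \eqref{EqForm} if $n\geq5$. Almost all choices of coefficients are independent. So the Gram matrices of the lattices with mates form a set of dimension at least~$d(n)$. Conversely, we have shown that each of them lies in a subspace of dimension at most $d(n)$ defined over~$\Q$, and there are only countably many such subspaces.
\end{proof}

\section{Large Jordan algebras}
\label{sec-algebras}

\noindent
We still owe the proof of Theorem~\ref{thm-large}. The first lemma is the Peirce decomposition of Jordan, von Neumann and Wigner \cite{JvNW}, in the concrete form that we need. The same tool is used in \cite[\S4]{BES} to show that a proper Jordan algebra of complex symmetric $n\times n$ matrices has codimension at least $n-1$.

By polarization, a Jordan algebra $J$ is closed under $(a,b)\mapsto ab+ba$. The identity
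\[
2aba=a(ab+ba)+(ab+ba)a-(a^2b+ba^2)
\]
shows that it is also closed under $(a,b)\mapsto aba$, hence under $(a,b,c)\mapsto abc+cba$. It contains all polynomials in any of its elements, and in particular their spectral projections. A linear map which preserves $1$ and squares preserves all these operations.

Choose nonzero, mutually orthogonal projections $c_1,\dots,c_r\in J$ with sum~$1$, taking $r$ as large as possible. Write $D_i$ for the image of~$c_i$. For $i\neq j$ put
\[
J_{ij}=\{c_iac_j+c_jac_i\mid a\in J\}\subseteq J.
\]
We write $i\sim j$ if $i=j$ or $J_{ij}\neq0$.

\begin{lemma}[Peirce decomposition]
\label{lem-Peirce}
$J$ is the direct sum of the lines $\R c_i$ and the spaces $J_{ij}$ with $i<j$. Every nonzero element of $J_{ij}$ maps $D_i$ isomorphically onto~$D_j$, and $\dim J_{ij}\leq\dim D_i$. The relation $\sim$ is an equivalence relation.
\end{lemma}

\begin{proof}
For $a\in J$, the operator $c_iac_i$ is a multiple of~$c_i$. For otherwise one of its spectral projections would split $c_i$, contrary to the choice of~$r$. This gives the direct sum.

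A nonzero $a\in J_{ij}$ consists of a nonzero map $D_i\to D_j$ and its adjoint. By the previous paragraph, $a^2$ acts on each of $D_i$ and $D_j$ by a scalar, which must be positive. So both maps are isomorphisms. In particular, evaluation at a nonzero vector of $D_i$ embeds $J_{ij}$ in~$D_j$, which gives the inequality. If $i,j,l$ are distinct and $a\in J_{ij}$ and $b\in J_{jl}$ are nonzero, then $ab+ba$ is a nonzero element of~$J_{il}$.
\end{proof}

A \emph{block} means the sum of the $D_i$ over an equivalence class, and its \emph{size} is its dimension. The algebra $J$ is the direct sum of its restrictions to the blocks. Write $T(m)=m(m+1)/2$.

Suppose a block is the sum of $q$ of the $D_i$, each of dimension~$k$, so that its size is $m=qk$. If $k=1$, then $J$ contains all self-adjoint operators on the block. We then call the block \emph{full}; it contributes $T(m)$ to $\dim J$. If $k\geq2$, then it contributes at most
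\begin{equation}
\label{EqSmallBlock}
q+k\binom{q}{2}\leq\frac{q^2k}{2}\leq\frac{m^2}{4}.
\end{equation}
A block of size $2$ or $3$ which is not full has $q=1$, so $J$ acts on it by scalars.

\begin{lemma}
\label{lem-shapes}
Let $J$ be a Jordan algebra on a space of dimension $n\geq4$, with $\dim J\geq T(n-3)+4$. Then its blocks are one of the following:
\begin{enumerate}
\item[(a)] one or two full blocks;
\item[(b)] a full block of size $n-2$, together with either two blocks of size~$1$, or one block of size~$2$ on which $J$ acts by scalars;
\item[(c)] three full blocks, of sizes $n-3$, $2$ and $1$, where $n\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition $n=\sum m_i$, the sum $\sum T(m_i)$ increases when two parts are merged, or when a unit is moved from one part to another which is at least as large. So it is at most $T(n-3)+3$ for any partition with four or more parts.

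We associate to $J$ a partition with $\dim J\leq\sum T(m_i)$, as follows. A full block gives one part, equal to its size. Any other block of size $m\leq3$ contributes only $1$ to $\dim J$, and gives $m$ parts equal to~$1$. Any other block of size $m\geq4$ gives the parts $m-3,1,1,1$. This last rule is justified by \eqref{EqSmallBlock}, since dimensions are integers and
\[
T(m-3)+3-\frac{m^2}{4}=\frac{(m-4)(m-6)}{4}\geq-\frac14.
\]
By hypothesis the partition has at most three parts. If some block is not full, then it must have size~$2$, and there must be exactly one other block, which is full. This falls under~(b).

Otherwise there are at most three blocks, all full. Suppose there are three, of sizes $m_1\geq m_2\geq m_3$. If $m_3\geq2$, then $n\geq6$ and $\dim J\leq T(n-4)+6$. If $m_3=1$ and $m_2\geq3$, then $n\geq7$ and $\dim J\leq T(n-4)+7$. Since $T(n-4)=T(n-3)-(n-3)$, both contradict the hypothesis. So $m_3=1$ and $m_2\leq2$, which gives (b) or~(c).
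\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
Let $E$ be any rational positive definite matrix which occurs as the first component of a member $(E,E')$ of~$W$. By \eqref{EqFamily}, $E'$ is rational and is positive on the nonzero vectors of~$\Z^n$, so it is also positive definite. Let $J$ and $J'$ be as in Theorem~\ref{thm-Jordan}. Take $V=(\R^n,E)$ and $\Lam=\Z^n$, and decompose $V$ into blocks for~$J$. So far we have used only first components. Since $\binom{n-2}{2}=T(n-3)$, Lemma~\ref{lem-shapes} applies.

Next we construct an isometry $V\to(\R^n,E')$ which carries each $a\in J$ to~$a'$. The $c_i'$ are mutually orthogonal projections with sum~$1$. Their images $D_i'$ have the same dimensions as the $D_i$, because characteristic polynomials are preserved. If a block consists of a single $D_i$, then map it by any isometry onto~$D_i'$.

Every other block is full. Suppose it is the sum of the lines $D_1,\dots,D_m$. For $1<j\leq m$ choose $a_j\in J_{1j}$ with $a_j^2=c_1+c_j$. Choose unit vectors $v_1\in D_1$ and $v_1'\in D_1'$, and put $v_j=a_jv_1$ and $v_j'=a_j'v_1'$. We have
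\[
a_j'=c_1'a_j'c_j'+c_j'a_j'c_1'
\quad\hbox{and}\quad
a_j'^2=c_1'+c_j'.
\]
So $v_j'$ is a unit vector in $D_j'$, and $a_j'$ exchanges $v_1'$ with $v_j'$ and kills their orthogonal complement. Therefore the isometry $v_j\mapsto v_j'$ carries the $c_i$ and $a_j$ to the $c_i'$ and~$a_j'$. These elements, together with the $a_ia_j+a_ja_i$, span the part of $J$ on this block.

Use the resulting isometry to identify the two spaces, and write $\Lam'$ for the second copy of~$\Z^n$. Now $E=E'$ and $a=a'$, so the two components of each member of $W$ are the same form on~$V$. Case (a) of Lemma~\ref{lem-shapes} gives \eqref{item-two}. Case (b) gives \eqref{item-plane}, with $V_1$ the full block of size $n-2$ and $V_2$ its orthogonal complement. Case (c) gives \eqref{item-three}.

Only the claims about ranks remain. In cases (b) and (c), the sum of the full blocks of size at least~$2$ is the span of the images of the commutators $ab-ba$ with $a,b\in J$. Since $J$ is spanned by rational matrices, this subspace is spanned by vectors of~$\Lam$. So is its orthogonal complement, because $E$ is rational. Using $J'$ and~$E'$, the same holds for~$\Lam'$. In case (b) the orthogonal complement is~$V_2$, and in case (c) the subspace itself is $V_1\oplus V_2$.
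\end{proof}

\end{document}
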